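\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}

\newcommand{\x}{{\bf r}}
\newcommand{\K}{{\bf k}}
\newcommand{\e}{{\bf e}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\title{Correlations of atomic pairs at arbitrary gain\\ in the collision of expanding Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Analytic correlation functions of atoms scattered from expanding Bose-Einstein condensates have been available only to first order in the pair coupling. We obtain them to all orders for clouds that collide after a period of expansion. The shear of the flow sweeps the modes through resonance, and each mode ends with occupation $e^\Gamma-1$, where $\Gamma$ is an explicit local function. We prove this from the Gross-Pitaevskii and Bogoliubov equations with error $O(\ep^{1/4})$, where $\ep^{-2}$ measures the phase variation that the expansion produces across the cloud. No variational ansatz is used, the mean-field phase of the scattered atoms is large, and the ratio of collision velocity to expansion velocity is arbitrary. Closed formulas follow for the halo density, the local correlations and the coarse-grained back to back correlations. They show that the Boltzmann equation with Bose factors overestimates the gain exponent by a factor of two, and that stimulation is strongest along directions of small shear, which need not include the long axis of the cloud.
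\end{abstract}

\maketitle

\section{Introduction}

When two Bose-Einstein condensates pass through each other, elastic collisions eject pairs of atoms in opposite directions \cite{vogels,perrin}. Such pairs have recently been used to violate a Bell inequality with motional states \cite{athreya}. The quality of the source is judged by its two particle correlation function. This function has a ``back to back'' part, due to pair emission, and a ``local'' part, due to bosonic bunching.

Zi\'n and Wasak \cite{ZW} calculated both parts for interacting, expanding condensates, going beyond earlier perturbative and short-time treatments \cite{chwedenczuk,ogren}. Their theory is of first order in the pair coupling and assumes that the collision is much faster than the expansion. Their explicit results also use a Gaussian variational ansatz and require the mean-field phase of a scattered atom to be small. Zi\'n, Wasak, Boiron and Westbrook \cite{ZWBW} later included this phase and thermal phase fluctuations, again at first order. Bosonic stimulation has been solved analytically for uniform condensates \cite{bach,yurovsky} and studied in a simplified model of an elongated source \cite{vardi}. For finite, moving clouds it has been treated numerically \cite{zin05,deuar07,deuar14}. We know of no analytic result that combines stimulation with the expansion and the mean field of a finite cloud.

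Here, we give such a result. We consider a collision that starts when the cloud is already expanding. A delay between the release and the Bragg pulse is part of current experiments, for example that of Ref.~\cite{athreya}. We show that, for strong expansion, the emission rate equals the classical collision rate times the local factor $(e^\Gamma-1)/\Gamma$, and that the same $\Gamma$ fixes both parts of the correlation function. For $\Gamma\ll1$ we recover the semiclassical model of Ref.~\cite{ZW}.

The expression $e^\Gamma-1$ for one swept pair of modes is not new. It is Rosenbluth's convective gain in plasmas \cite{rosenbluth}, and it was derived for quantized fields in Refs.~\cite{YBJ,anglin}. It also governs particle production in a homogeneous expanding universe \cite{moroi}. Matching adiabatic and local solutions at a crossing is a standard method \cite{hagedorn,FG,fialkovsky}. What we add is its justification for the three-dimensional collision problem, and the correlation functions that result. The difficulty is that a continuum of modes is mixed by a strong inhomogeneous mean field, while some of the modes grow exponentially throughout the collision.

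Section~\ref{model} defines the model and states the main theorem. Section~\ref{Sbb} treats the back to back correlations and compares them with semiclassical models. Section~\ref{lc} treats the local correlations and the density. The proofs are given in the Appendices.

\section{Theoretical model}\label{model}

\subsection{Bogoliubov method}

We use the model of Ref.~\cite{ZW}, keeping the carrier waves inside the wavefunctions $\psi_\pm$ of the two clouds. With $g=4\pi\hbar^2a_s/m$, the clouds and the field $\hat\delta$ of scattered atoms obey
\begin{align}
i\hbar\partial_t\psi_\pm&=\Big[-\frac{\hbar^2\triangle}{2m}+g|\psi_\pm|^2+2g|\psi_\mp|^2\Big]\psi_\pm,\label{GP}\\
i\hbar\partial_t\hat\delta&=\Big[-\frac{\hbar^2\triangle}{2m}+2g|\psi_+|^2+2g|\psi_-|^2\Big]\hat\delta\nonumber\\
&\quad+2g\psi_+\psi_-\hat\delta^\dagger .\label{Bog}
\end{align}
The field $\hat\delta$ starts in the vacuum. The model omits the density fringes, the terms $\psi_\pm^2\hat\delta^\dagger$, depletion and secondary collisions. All our statements concern Eqs.~(\ref{GP}) and (\ref{Bog}).

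We evaluate the field at a time $T$, after which the atoms fly freely. Let $\hat\delta(\K)$ be its Fourier transform, multiplied by $e^{i\hbar k^2T/2m}$. We define the anomalous density $M(\K_1,\K_2)=\langle\hat\delta(\K_1)\hat\delta(\K_2)\rangle$, the function
\begin{equation}
G^{(1)}(\K,\Delta\K)=\langle\hat\delta^\dagger(\K+\tfrac12\Delta\K)\,\hat\delta(\K-\tfrac12\Delta\K)\rangle,
\end{equation}
and the density $\rho(\K)=G^{(1)}(\K,0)$. By Wick's theorem, the two particle correlation function is the sum of $\rho(\K_1)\rho(\K_2)$, of $G^{(2)}_{loc}=|G^{(1)}|^2$ and of $G^{(2)}_{bb}=|M|^2$.

\subsection{Properties of the condensates}

At $t=0$ a Bragg pulse splits a cloud of size $\sigma$ that expands with rates $h_j\geq0$ along the three axes:
\begin{equation}\label{init}
\psi_\pm(\x,0)=\sqrt{\frac{n_0}{2}}\,a\Big(\frac{\x}{\sigma}\Big)\,
e^{\pm i\Q\cdot\x+\frac{im}{2\hbar}\sum_jh_jr_j^2}.
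\end{equation}
The direction of $\Q$ is arbitrary. The envelope $a$ is any square integrable function that is analytic in the sense that $\|a\|_\varrho<\infty$ for some $\varrho>0$, where
\begin{equation}\label{norm}
\|f\|_\varrho=\int\!\dd\ell\,|\hat f(\ell)|e^{\varrho|\ell|},\quad
f(x)=\int\!\dd\ell\,\hat f(\ell)e^{i\ell\cdot x}.
\end{equation}
All Gaussians qualify. With $h=\max_jh_j>0$, the dimensionless parameters are
\begin{equation}\label{par}
\ep^2=\frac{\hbar}{m\sigma^2h},\qquad
\bm\kappa=\frac{\hbar\Q}{m\sigma h},\qquad
\gamma=\ep\,\frac{gn_0}{\hbar h}.
\end{equation}
For the variational cloud of Ref.~\cite{ZW}, released a time $t_0$ before the pulse, $\ep^{-2}=\beta\omega_rt_0$ in the notation of that paper.

We study $\ep\to0$ with $a$, $\bm\kappa$, $\gamma$, $h_j/h$ and $hT$ fixed but arbitrary. This limit is not perturbative. With $v_0=\hbar Q/m$, both the mean-field phase and the integrated pair coupling along a path through the cloud are of order $gn_0\sigma/\hbar v_0=\gamma/\ep\kappa$, which diverges. The parameters contain $a_s$ only through $gn_0$, so depletion can be made small independently.

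Appendix~\ref{AppGP} shows that the densities are ballistic up to $O(\ep^{1/2})$, although the phases have large nonlinear corrections. Put $\lambda_j=1+h_jt$, $J=\lambda_1\lambda_2\lambda_3$, $x_j=r_j/\sigma\lambda_j$ and $c_j=\hbar Q_jt/m\sigma\lambda_j$. The ballistic densities are
\begin{equation}
n_\pm(\x,t)=\frac{n_0}{2J}\,|a(x\mp c)|^2 .
\end{equation}
The velocity gradient is ${\sf h}(t)=\mathrm{diag}(h_j/\lambda_j)$, and the local wavevector of the flow is $\K_f=m\,{\sf h}\x/\hbar$. Relative to this flow the clouds have wavevectors $\pm q\,\e_Q$, with components $\pm Q_j/\lambda_j$ and $|\e_Q|=1$. We write $v=\hbar q/m$.

A pair created at $(\x,t)$ along the direction $\e$ has wavevectors $\K_f\pm q\e$. The relevant shear and the gain exponent are
\begin{align}
s(\e,t)&=\big|\e\cdot{\sf h}\,\e-\e_Q\cdot{\sf h}\,\e_Q\big|,\label{shear}\\
\Gamma(\x,t,\e)&=\frac{4\pi g^2\,n_+n_-}{\hbar\,m v^2\,s}.\label{Gamma}
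\end{align}
The exponent is of order $\gamma^2/\kappa^2$ and stays finite as $\ep\to0$.

\subsection{Occupation of the modes}\label{main}

In this subsection and in the Appendices we use the units $\sigma$ and $1/h$. Let $\hat\delta_c(x)$ be the field in the comoving coordinates $x$ \cite{castin}, as defined in Eq.~(\ref{subst}). Free flight conserves the comoving momentum $P=-i\ep^2\nabla_x$. The detuning of a mode from the pair resonance is $D/\ep^2$, where
\begin{equation}\label{D}
D(P,t)=\sum_j\frac{P_j^2-\kappa_j^2}{2\lambda_j^2(t)} .
\end{equation}

Let $\cR$ be the open set of those $P$ for which $D(P,\cdot)$ has exactly one zero $t_P$ in $[0,T]$, this zero being simple and interior. For $h_1=h_2\neq h_3$ the function $\lambda_3^2D$ is monotonic in $t$. Then each mode crosses the resonance at most once, except for the modes on the cone $s=0$, which never leave it.

An atom found at $(x,P)$ at time $T$ was at the point $y=x-X(P)$ when it was resonant, where
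\begin{equation}
X(P)=\int_{t_P}^T\!\dd t\,\nabla_PD(P,t).
\end{equation}
Thus $(y,P)$ determines an emission event $(\x,t,\e)$, with $t=t_P$, $r_j=\lambda_jy_j$ and $e_j\propto P_j/\lambda_j$. We set
\begin{equation}\label{nu}
\nu(y,P)=e^{\Gamma(\x,t,\e)}-1 .
\end{equation}
For a function $f(y,P)$, let $\Op(f)$ be the Weyl quantization of $f(x-X(P),P)$, and let $f^-(y,P)=f(y,-P)$. Let $\cN$ and $M$ be the operators with kernels $\langle\hat\delta_c^\dagger(x')\hat\delta_c(x)\rangle$ and $\langle\hat\delta_c(x)\hat\delta_c(x')\rangle$ at time $T$.

\medskip\noindent\textbf{Theorem.}
{\it Let $\chi\in C_c^\infty(\cR)$ be real and even, and let $f\in C_c^\infty(\mathbb R^3\times\cR)$ be real. Put $\cN_\chi=\chi(P)\cN\chi(P)$ and $M_\chi=\chi(P)M\chi(P)$. There is a constant $C$, independent of $\ep$, such that for all sufficiently small $\ep$
\begin{gather}
\big\|\cN_\chi-\Op(\chi^2\nu)\big\|\leq C\ep^{1/4},\label{T1}\\
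\big\|M_\chi\Op(f)^{\sf T}M_\chi^\dagger-\Op\big(\chi^4\nu(1+\nu)f^-\big)\big\|\leq C\ep^{1/4}.\label{T2}
\end{gather}
Here $\|\cdot\|$ is the operator norm and ${\sf T}$ denotes transposition.}
\medskip

The proof occupies Appendices~\ref{AppGP}--\ref{AppProof}. It also shows that modes which never reach the resonance have occupation $O(\ep)$.

To obtain correlation functions, we count the atoms in a window $w(y,P)\in C_c^\infty(\mathbb R^3\times\cR)$, real and even in $P$. That is, we replace $\hat\delta_c$ by $\Op(w)\chi(P)\hat\delta_c$, with $\chi=1$ on the momentum support of $w$. The window can be as large as desired, but it is fixed as $\ep\to0$. It contributes a factor $w^4$ to the integrand of Eq.~(\ref{bb}) and $w^2$ to that of Eq.~(\ref{G1}), which we do not display. In the examples we let $w\to1$ and $T\to\infty$ after $\ep\to0$.

\section{Back to back correlations}\label{Sbb}

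\subsection{General considerations}

We first count the modes. In physical units, the detuning of a resonant mode changes at the rate $mv^2s$, and its derivative with respect to $|\K-\K_f|$ is $\hbar v$. During $\dd t$, a layer of modes of thickness $qs\,\dd t$ therefore crosses the sphere $|\K-\K_f|=q$. Their number is
\begin{equation}\label{modes}
\frac{\dd y\,\dd P}{(2\pi\ep^2)^3}=\frac{q^3s}{(2\pi)^3}\,\dd\x\,\dd t\,\dd\Omega
=\frac{R}{\Gamma}\,\dd\x\,\dd t\,\dd\Omega .
\end{equation}
Here
\begin{equation}
R=\frac{\sigma_{tot}\,v}{\pi}\,n_+n_-,\qquad\sigma_{tot}=8\pi a_s^2,
\end{equation}
is the classical rate of emission of atoms per unit volume and solid angle.

Equation~(\ref{T2}) pairs the mode $(y,P)$ with the mode $(y,-P)$, with weight $\nu(1+\nu)$. Hence
\begin{multline}\label{bb}
G^{(2)}_{bb}(\K_1,\K_2)=\int\!\dd\x\,\dd t\,\dd\Omega\;R\,\frac{e^{\Gamma}(e^\Gamma-1)}{\Gamma}\\
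\times\delta(\K_1-\K_f-q\e)\,\delta(\K_2-\K_f+q\e).
\end{multline}
This holds after integration against smooth functions of $\K_1/k_e$ and $\K_2/k_e$, where $k_e=m\sigma h/\hbar$ is the momentum width of the expanding cloud. The relative error is $O(\ep^{1/4})$, as shown in Appendix~\ref{AppProof}.

\subsection{Semiclassical model}

For $\Gamma\ll1$ the weight in Eq.~(\ref{bb}) reduces to $R$. This is the semiclassical model of Ref.~\cite{ZW}, evaluated with the phase space densities $n_\pm\delta(\K-\K_f\mp q\e_Q)$. The first correction to the emission rate has relative size $\Gamma/2$. Thus $\Gamma$ is the small parameter of first order theory, even though $gn_0\sigma/\hbar v_0$ is large.

One might try to extend the semiclassical model by inserting Bose factors into the collision integral. A mode and its partner would then obey $\dot\nu=\Gamma\,\delta(t-t_P)(1+2\nu)$. For any smoothing of the delta function this gives
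\begin{equation}
\nu_{\rm Boltzmann}=\tfrac12\big(e^{2\Gamma}-1\big),
\end{equation}
which already disagrees with Eq.~(\ref{nu}) at second order. The same doubling of the exponent was found for a homogeneous cosmological model by Moroi and Yin \cite{moroi}.

\subsection{Example of the $G^{(2)}_{bb}$ function}\label{example}

Consider a Gaussian cigar that expands radially and collides along its axis. We take $|a|^2=\exp(-r_\perp^2/\sigma^2-z^2/\sigma_z^2)$, $h_1=h_2=h$, $h_3=0$ and $\Q=Q\e_z$. Let $\lambda=1+ht$, and let $\theta$ be the polar angle of $\e$. Then $q=Q$, $s=(h/\lambda)\sin^2\theta$, $\K_f=k_ex_\perp$, and
\begin{gather}
\Gamma=\frac{\Gamma_\theta}{\lambda^3}\exp\Big(-2x_\perp^2-2\,\frac{z^2+v_0^2t^2}{\sigma_z^2}\Big),\\
\Gamma_\theta=\frac{\Gamma_0}{\sin^2\theta},\qquad\Gamma_0=\frac{\pi g^2n_0^2}{\hbar mv_0^2h}.
\end{gather}
Every power of $\Gamma$ is Gaussian in space. Integrating $\Gamma^j/j!$ over $\x$ and $t$ with the measure (\ref{modes}) gives, per unit solid angle,
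\begin{align}
N_j(\theta)&=\frac{Q^3\sigma^2\sigma_z\sin^2\theta}{(8\pi)^{3/2}}\,\frac{\Gamma_\theta^{\,j}\,C_j}{j!\,j^{3/2}},\label{Nj}\\
C_j&=\int_0^\infty\!\dd\tau\,(1+\tau)^{1-3j}e^{-2j\alpha^2\tau^2},
\end{align}
where $\alpha=v_0/h\sigma_z$. For $\alpha\to0$ we have $C_j=1/(3j-2)$, and for $\alpha\to\infty$ we have $C_j\simeq\sqrt{\pi/8j}/\alpha$.

We now use $\nu(1+\nu)=\sum_{j\geq1}(2^j-1)\Gamma^j/j!$. In the variables ${\bf K}=(\K_1-\K_2)/2$ and $\Delta{\bf K}=\K_1+\K_2$, Eq.~(\ref{bb}) becomes
\begin{multline}\label{bbG}
G^{(2)}_{bb}=\frac{\delta(K-Q)\,\delta(\Delta K_z)}{2\pi Q^2k_e^2}\\
\times\sum_{j\geq1}j\,(2^j-1)\,N_j(\theta)\,e^{-j\Delta K_\perp^2/2k_e^2}.
\end{multline}
The delta functions mean that the widths in $K$ and $\Delta K_z$ are small compared with $k_e$. The rms width in $\Delta K_x$ is $k_e$ at low gain. At high gain the sum is dominated by $j\simeq2\Gamma_\theta$, and the width shrinks to $k_e/\sqrt{2\Gamma_\theta}$.

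As an illustration, take $^{87}$Rb with $a_s=5.3$~nm, $\sigma=10\,\mu$m, $h=400$~s$^{-1}$, $n_0=2\times10^{19}$~m$^{-3}$ and $Q=3\,\mu$m$^{-1}$. Then $\ep^{-2}\simeq55$, $\kappa\simeq0.55$ and $\Gamma_0\simeq1.1$. These numbers show that the regime is accessible. They do not certify an accuracy, because we have not evaluated the constant $C$.

\section{Local correlations and single particle density}\label{lc}

\subsection{General considerations}

By Eq.~(\ref{T1}), the Wigner function of the halo is $\nu/(2\pi)^3$, carried along free trajectories. With Eq.~(\ref{modes}) this gives
\begin{multline}\label{G1}
G^{(1)}(\K,\Delta\K)=\int\!\dd\x\,\dd t\,\dd\Omega\;R\,\frac{e^\Gamma-1}{\Gamma}\\
\times\delta(\K-\K_f-q\e)\,e^{i\Delta\K\cdot(\x-\hbar\K t/m)} .
\end{multline}
No coarse graining is needed here. The relative error is $O(\ep^{1/4})$ in the $L^2$ norm for $G^{(1)}$, and hence in the $L^1$ norm for $G^{(2)}_{loc}$. It is also $O(\ep^{1/4})$ in the $L^1$ norm for $\rho$.

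Equation~(\ref{G1}) has the source function form introduced in Ref.~\cite{ZW}, now with a source valid at every gain. The mean field does not appear in it. This extends the cancellation of the mean-field phase that Ref.~\cite{ZWBW} found at first order.

\subsection{Single particle density and number of scattered atoms}

The number of atoms emitted per unit solid angle is
\begin{equation}\label{number}
\frac{\dd N_{sc}}{\dd\Omega}=\int\!\dd\x\,\dd t\;R\,\frac{e^\Gamma-1}{\Gamma}.
\end{equation}
The rate $R$ is isotropic, and $(e^\Gamma-1)/\Gamma$ increases with $\Gamma$. The emission therefore grows as the shear decreases, whatever the shape of the cloud.

For a radially expanding cigar that collides across its axis, $s=(h/\lambda)\cos^2\theta$. The emission then has its \emph{minimum} along the long axis. In the same geometry without a delay, Ref.~\cite{deuar14} observed a maximum along that axis. Equation~(\ref{number}) thus predicts that a delayed collision has the opposite anisotropy.

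For the axial collision of Sec.~\ref{example}, $\dd N_{sc}/\dd\Omega=\sum_jN_j$. Its ratio to the first order value $N_1$ is
\begin{equation}
\sum_{j\geq1}\frac{\Gamma_\theta^{\,j-1}}{j!\,j^{3/2}(3j-2)}
\qquad\text{or}\qquad
\sum_{j\geq1}\frac{\Gamma_\theta^{\,j-1}}{j!\,j^{2}},
\end{equation}
for $\alpha\to0$ and $\alpha\to\infty$, respectively. At fixed $k_z=Q\cos\theta$, the halo is a ring of radius $Q_\theta=Q\sin\theta$ convolved with the distribution of $\K_f$. Integration around the ring gives $\rho=\sum_j\rho_j$, where
\begin{equation}\label{rho}
\rho_j(\K)=\frac{4jN_j}{Qk_e^2}\,e^{-2j(k_\perp^2+Q_\theta^2)/k_e^2}\,
I_0\Big(\frac{4jk_\perp Q_\theta}{k_e^2}\Big)
\end{equation}
and $I_0$ is the modified Bessel function. For $Q_\theta\gg k_e$, the term $j=1$ has the radial profile $\exp[-2(k_\perp-Q_\theta)^2/k_e^2]$. This agrees with the contribution of late times to the density in Ref.~\cite{ZW}. At high gain the halo is thinner by a factor $\sqrt{\Gamma_\theta}$.

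\subsection{Correlation widths}

In the same example, for $k_z=0$, the integral over $z$ in Eq.~(\ref{G1}) gives
\begin{equation}
G^{(1)}(\K,\Delta k\,\e_z)=\sum_{j\geq1}\rho_j(\K)\,e^{-\Delta k^2\sigma_z^2/8j}.
\end{equation}
The term $j=1$ has the Gaussian dependence found in Ref.~\cite{ZW}. Stimulation concentrates the emission at the center of the cloud. On the crest of the halo the local width therefore grows as $\sqrt{\Gamma_0}$, while the back to back width in Eq.~(\ref{bbG}) decreases.

The two widths also have different scales. The local widths are set by the inverse size of the source, $1/\sigma$, whereas the transverse back to back width is set by $k_e=1/\sigma\ep^2$. For a collision that starts at the release, Ref.~\cite{ZW} found comparable widths. After a delay they differ by a factor of order $\ep^{-2}$.

\section{Summary}

We have obtained the correlations of atoms scattered from expanding condensates to all orders in the pair coupling. Equations~(\ref{bb}) and (\ref{G1}) express them through the ballistic densities and the single exponent (\ref{Gamma}). They hold for any analytic envelope, any collision direction and any fixed collision velocity, with the mean field acting on both the clouds and the halo.

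The result is asymptotic in $\ep$, and we do not claim that the exponent $1/4$ is optimal. It requires an initial expansion, so it does not cover a collision that starts exactly at the release, where the first order formulas of Refs.~\cite{ZW,ZWBW} remain the available analytic theory. It excludes the cone of zero shear and modes that cross the resonance twice. Finally, Eq.~(\ref{bb}) does not resolve structure of the back to back peak on scales much smaller than $k_e$.

\appendix

\section{Solution of the GP equations}\label{AppGP}

Throughout the Appendices, constants are independent of $\ep$, and estimates of operators refer to the operator norm. We write $(u\cdot u')_\lambda=\sum_ju_ju'_j/\lambda_j^2$ and $\triangle_\lambda=(\nabla\cdot\nabla)_\lambda$. We substitute
\begin{align}
\psi_\pm&=\sqrt{n_0/2J}\;a_\pm\,e^{i(\mathcal S\pm\kappa\cdot x)/\ep^2+i\varphi_\pm/\ep},\nonumber\\
\hat\delta&=J^{-1/2}e^{i\mathcal S/\ep^2}\hat\delta_c,\label{subst}\\
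\mathcal S&=\frac12\sum_j\lambda_j\dot\lambda_jx_j^2-\frac12\int_0^t\!\dd t'\,(\kappa\cdot\kappa)_\lambda,\nonumber
\end{align}
with real $\varphi_\pm$ and, following Grenier \cite{grenier}, complex $a_\pm$. Let $\partial_\pm=\partial_t\pm(\kappa\cdot\nabla)_\lambda$. Equation~(\ref{GP}) is satisfied if
\begin{align}
\partial_\pm\varphi_\pm&=-\frac\ep2(\nabla\varphi_\pm\!\cdot\!\nabla\varphi_\pm)_\lambda-\frac{\gamma}{2J}\big(|a_\pm|^2+2|a_\mp|^2\big),\label{phi}\\
\partial_\pm a_\pm&=\frac{i\ep^2}{2}\triangle_\lambda a_\pm-\ep(\nabla\varphi_\pm\!\cdot\!\nabla a_\pm)_\lambda-\frac\ep2a_\pm\triangle_\lambda\varphi_\pm,\label{amp}
\end{align}
with $a_\pm=a$ and $\varphi_\pm=0$ at $t=0$.

We use analytic norms with a decreasing radius, a standard device for such systems \cite{thomann}. Put $\Xi=(a_\pm,\sqrt\ep\,\nabla\varphi_\pm)$. In the resulting system for $\Xi$, the linear terms are Fourier multipliers with imaginary symbols. They do not change $|\hat\Xi(\ell)|$. Every other term is $\sqrt\ep$ times a bilinear expression in $\Xi$ and $\nabla\Xi$, or in their conjugates. The norm (\ref{norm}) satisfies $\|ff'\|_\varrho\leq\|f\|_\varrho\|f'\|_\varrho$, so
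\begin{equation}
\frac{\dd}{\dd t}\|\Xi\|_{\varrho(t)}\leq\big(\dot\varrho+C\sqrt\ep\,\|\Xi\|_{\varrho(t)}\big)\,\big\||\nabla|\Xi\big\|_{\varrho(t)} .
\end{equation}
Choose $\varrho(t)=\varrho(0)(1-t/2T)$. For small $\ep$ the bracket is negative initially, so the norm never increases. The same bound holds with a Fourier cutoff, and removing the cutoff gives a solution on $[0,T]$.

A further fixed reduction of $\varrho$ bounds the spatial derivatives. Integrating Eq.~(\ref{phi}) bounds $\varphi_\pm$, and the equations then bound the time derivatives. Thus, for some fixed $\varrho>0$, the functions $a_\pm$, $\varphi_\pm$ and their derivatives up to any fixed order are bounded in $\|\cdot\|_\varrho$. Equation~(\ref{amp}) now gives
\begin{equation}\label{ballistic}
\|a_\pm(\cdot,t)-a(\cdot\mp c(t))\|_\varrho\leq C\sqrt\ep .
\end{equation}

We next remove the pump phase from Eq.~(\ref{Bog}). Let $\varphi=(\varphi_++\varphi_-)/2$ and
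\begin{equation}
G=\mathrm{diag}(e^{i\varphi/\ep},e^{-i\varphi/\ep}),\qquad Z=\mathrm{diag}(1,-1).
\end{equation}
The column $G^\dagger(\hat\delta_c,\hat\delta_c^\dagger)^{\sf T}$ evolves with the generator
\begin{equation}\label{H}
\cH=\frac{D(P,t)}{\ep^2}Z+\frac1\ep\Big[\frac{A\cdot P+P\cdot A}{2}+VZ+\sB\Big].
\end{equation}
Here $A_j=\partial_j\varphi/\lambda_j^2$ and
\begin{gather}
V=\frac\gamma J\big(|a_+|^2+|a_-|^2\big)+\partial_t\varphi+\frac\ep2(\nabla\varphi\cdot\nabla\varphi)_\lambda,\nonumber\\
\sB=\begin{pmatrix}0&b\\-b^*&0\end{pmatrix},\qquad b=\frac\gamma J\,a_+a_- .
\end{gather}
The functions $A$, $V$ and $b$ inherit the bounds above. The only part of $\cH$ that is not self-adjoint is $\sB/\ep$. The propagator $U(t,t')$ satisfies $U^\dagger=ZU^{-1}Z$ and $\|U\|\leq e^{C/\ep}$.

\section{Localization in momentum}\label{AppLoc}

Modes that stay resonant can be amplified by $e^{C/\ep}$. We must show that they do not contaminate the other modes. We use exponential weights, as in Ref.~\cite{CT}.

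Fix $P_0$ in a compact set $\mathcal K\subset\cR$. All estimates below are uniform in $P_0$. Let $E_K$ be the projector onto the ball $|P-P_0|\leq K\ep$.

\medskip\noindent\textbf{Lemma.}
{\it For all $K$ and $N$ there is $K'$ such that, for small $\ep$ and $t,t'\in[0,T]$,
\begin{align}
\|(1-E_{K'})U(t,t')E_K\|&\leq e^{-N/\ep},\label{loc1}\\
\|(i\partial_t-\cH)E_{K'}U(t,t')E_K\|&\leq e^{-N/\ep}.\label{loc2}
\end{align}
The first bound also holds for $U^\dagger$, $G$ and $G^\dagger$.}
\medskip

\noindent\emph{Proof.} Let $p=P/\ep^2$, $p_0=P_0/\ep^2$ and
\begin{equation}
\varpi(p)=\varrho\,\min\big\{\ep^{-2},\ \max(0,|p-p_0|-K/\ep)\big\}.
\end{equation}
Conjugation by $e^{\varpi(p)}$ multiplies $e^{i\ell\cdot x}$ on the right by $e^{\varpi(p+\ell)-\varpi(p)}\leq e^{\varrho|\ell|}$. Hence $\|e^\varpi fe^{-\varpi}\|\leq\|f\|_\varrho$ for a function $f(x)$. The term with $A$ in Eq.~(\ref{H}) contains
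\[
\frac{A\cdot P+P\cdot A}{2}=\int\dd\ell\,e^{i\ell\cdot x}\hat A(\ell)\cdot(P+\ep^2\ell/2).
\]
For $K\ep\leq1$, the difference $\varpi(p+\ell)-\varpi(p)$ vanishes unless $|P-P_0|\leq2+\ep^2|\ell|$. Conjugation therefore changes this operator only by a bounded one.

It follows that $e^\varpi\cH e^{-\varpi}$ is a self-adjoint operator plus one of norm at most $C_1/\ep$, with $C_1$ independent of $K$. So $\|e^\varpi Ue^{-\varpi}\|\leq e^{C_1T/\ep}$. We also have $e^\varpi E_K=E_K$ and $\|(1-E_{K'})e^{-\varpi}\|\leq e^{-\varrho(K'-K)/\ep}$. This proves Eq.~(\ref{loc1}) for large $K'$.

Let $\cH_1=\cH-\ep^{-2}DZ$ and $E=E_{K'}$. The operator in Eq.~(\ref{loc2}) equals
\[
\big[E\cH_1(1-E)-(1-E)\cH_1E\big]UE_K .
\]
Both $E\cH_1$ and $e^\varpi\cH_1e^{-\varpi}E$ are $O(1/\ep)$. The same weighted bound therefore applies to both terms. Finally, $U^\dagger=ZU^{-1}Z$, and the power series of the exponential gives $\|e^\varpi e^{\pm i\varphi/\ep}e^{-\varpi}\|\leq e^{\|\varphi\|_\varrho/\ep}$. This proves the last statement. \hfill$\square$

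\section{Passage through the resonance}\label{AppLZ}

We will apply the Lemma a fixed finite number of times. Choose $K_*$ larger than all the radii that arise. Let $\vartheta:\mathbb R^3\to\mathbb R^3$ be smooth, compactly supported and equal to the identity on the ball of radius $K_*$. Put $\xi=\vartheta((P-P_0)/\ep)$. Replacing $P$ by $P_0+\ep\xi$ in Eq.~(\ref{H}) gives
\begin{equation}\label{Ht}
\tilde\cH=\ep^{-2}d(t)Z+\ep^{-1}(\sC+\sB),\qquad d(t)=D(P_0,t).
\end{equation}
Here $\sC$ is block diagonal and self-adjoint, and $\sC$ and $\dot\sC$ are bounded. We call the corresponding propagator $\tilde U$.

Let $t_*=t_{P_0}$. By the definition of $\cR$, $|d(t)|\geq|t-t_*|/C$. We set
\begin{equation}
L=\ep^{-1/4},\qquad t_\pm=t_*\pm\ep L,
\end{equation}
and write $\approx$ for equality up to $O(\ep^{1/4})$. We will use the identity
\begin{equation}\label{comm}
[\Theta(p),f(x)]=\int\!\dd\ell\,\hat f(\ell)e^{i\ell\cdot x}\big[\Theta(p+\ell)-\Theta(p)\big].
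\end{equation}

\subsection{Away from the resonance}\label{away}

For $|t-t_*|\geq\ep L$, define the off-diagonal operator $Y=Y_1+Y_2$ and the self-adjoint, block diagonal operator $\cH_e$ by
\begin{gather}
Y_1=\frac{\ep}{2d}Z\sB,\qquad Y_2=\frac{\ep}{2d}Z[Y_1,\sC],\nonumber\\
\cH_e=\frac{d}{\ep^2}Z+\frac{\sC}{\ep}-\frac{|b|^2}{2d}Z .
\end{gather}
Using $[Y,Z]=-2ZY$ and $\sB^2=-|b|^2$, we find
\begin{multline}\label{rem}
i\dot Y+(1+Y)\tilde\cH-\cH_e(1+Y)\\
=i\dot Y+\frac1\ep[Y_2,\sC]+\frac1\ep Y_2\sB+\frac{|b|^2}{2d}ZY .
\end{multline}
Since $\|Y_1\|\leq C\ep/|d|$, $\|Y_2\|\leq C\ep^2/d^2$ and $\ep\leq|d|\leq C$, the right side is $O(\ep/d^2)$. Its time integral is $O(1/L)$, and $\|Y\|=O(1/L)$.

Let $W$ be the unitary, block diagonal propagator of $\cH_e$. Duhamel's formula for $(1+Y)\tilde U$ gives $\|\tilde U-W\|\leq(C/L)\sup\|\tilde U\|$. Hence $\tilde U$ is bounded, and
\begin{equation}\label{outer}
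\tilde U(t,t')\approx W(t,t')
\end{equation}
whenever $t$ and $t'$ are both in $[0,t_-]$ or both in $[t_+,T]$. If $d$ has no zero, the same argument on $[0,T]$ gives an error $O(\ep)$.

\subsection{Near the resonance}

Put $t=t_*+\ep u$ with $|u|\leq L$. Taylor's formula gives $\ep\tilde\cH=\eta(u;x,\xi)+O(\ep L^2)$, where
\begin{equation}
\eta=\big[\dot d\,u+\nabla_PD\cdot\xi+V(x)\big]Z+A(x)\cdot P_0+\sB(x).
\end{equation}
All coefficients are evaluated at $t_*$ and $P_0$.

First treat $x$ and $\xi$ as numbers, and let $S(u,u')$ be the $2\times2$ propagator of $\eta$. A bounded shift of $u$ and a common phase reduce the problem to
\begin{equation}\label{LZ}
i\zeta_1'=\dot d\,u\,\zeta_1+b\,\zeta_2,\qquad i\zeta_2'=-\dot d\,u\,\zeta_2-b^*\zeta_1 .
\end{equation}
Apply Eq.~(\ref{rem}) to this system, with $\ep=1$, $\sC=0$ and $d=\dot d\,u$. The remainder is $O(u^{-2})$. So $S$ is bounded uniformly in $u$ and $u'$, and $|S_{11}(L,-L)|$ is within $O(1/L)$ of its limit as $L\to\infty$.

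This limit is known \cite{YBJ,anglin}, and we recall the calculation. Complex conjugation allows us to take $\dot d>0$. Then $\zeta_1''+(\dot d^2u^2+i\dot d-|b|^2)\zeta_1=0$. The solution with $\zeta_2(-\infty)=0$ is the parabolic cylinder function $\zeta_1=\mathcal D_\mu(z)$, with
\[
\mu=\frac{i|b|^2}{2\dot d},\qquad z=-\sqrt{2\dot d}\;e^{i\pi/4}u .
\]
On the rays $\arg z=\pi/4$ and $\arg z=-3\pi/4$ one has $\mathcal D_\mu(z)=z^\mu e^{-z^2/4}+O(1/|z|)$ \cite{DLMF}. Thus $|\zeta_1|$ changes from $e^{-\pi|b|^2/8\dot d}$ to $e^{3\pi|b|^2/8\dot d}$, and $|S_{11}|^2\to e^{\pi|b|^2/|\dot d|}$.

By Eqs.~(\ref{par}), (\ref{D}) and (\ref{ballistic}), $\pi|b|^2/|\dot d|=\Gamma+O(\sqrt\ep)$. Let $\Pi=\mathrm{diag}(1,0)$ and $S=S(L,-L)$. Since $S^\dagger ZS=Z$, we obtain
\begin{equation}\label{SPS}
S\Pi S^\dagger\approx\begin{pmatrix}1+\nu&m_0\\m_0^*&\nu\end{pmatrix},\qquad|m_0|^2\approx\nu(1+\nu),
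\end{equation}
with $\nu=\nu(x,P_0)$. Only the phase of $m_0$ depends on $\xi$ at this order.

The operators $x$ and $\xi$ do not commute. To account for this we use the isometry
\begin{equation}
(\cT\Psi)(y,x)=(\pi\ep)^{-3/4}e^{-|x-y|^2/2\ep}\,\Psi(x).
\end{equation}
For a Lipschitz function $f$ we have $\cT f(x)=f(y)\cT+O(\sqrt\ep)$. After a Fourier transform in $y$, $\cT$ is a Gaussian family of shifts of $p$, of typical size $\ep^{-1/2}$. The Lipschitz constant of $\xi$ in $p$ is $O(\ep)$, so also $\cT\xi=\xi\cT+O(\sqrt\ep)$. Therefore
\begin{equation}
\cT\,\ep\tilde\cH=\eta(u;y,\xi)\,\cT+O(\sqrt\ep+\ep L^2).
\end{equation}
The operators $y$ and $\xi$ commute, so the propagator on the right is the bounded matrix $S$. Duhamel's formula now has an error $O(L\sqrt\ep+\ep L^3)\sup\|\tilde U\|$, which is $O(\ep^{1/4})\sup\|\tilde U\|$. Hence $\tilde U$ is bounded on $[t_-,t_+]$, and
\begin{equation}\label{inner}
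\cT\,\tilde U(t_+,t_-)\approx S(y,\xi)\,\cT .
\end{equation}
The same argument backward in time, together with $\tilde U^\dagger=Z\tilde U^{-1}Z$, gives $\cT\tilde U(t_+,t_-)^\dagger\approx S^\dagger\cT$.

\subsection{Return to the full evolution}

Equations~(\ref{outer}) and (\ref{inner}) show that $\tilde U$ is bounded on all of $[0,T]$. On the range of $E_{K_*}$, the difference $\cH-\tilde\cH$ reduces to $(2\ep)^{-1}\sum_j[P_j-\ep\xi_j,A_j]$. This is $O(\ep)$ by Eq.~(\ref{comm}). By Eq.~(\ref{loc2}), $E_{K'}UE_K$ thus solves the equation generated by $\tilde\cH$ with a relative residual $O(\ep)$. Duhamel's formula and Eq.~(\ref{loc1}) give
\begin{equation}\label{compare}
U(t,t')E_K=\tilde U(t,t')E_K+O(\ep).
\end{equation}

It remains to follow the positions after the resonance. Let $f(x)$ satisfy $\int\dd\ell\,(1+\ell^2)|\hat f|<\infty$, and put
\begin{gather}
F(t)=\mathrm{diag}\big[f(x-X_t),\,f(x+X_t)\big],\\
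X_t=\int_{t_*}^t\!\dd t'\,\nabla_PD(P_0,t').\nonumber
\end{gather}
The function $\Theta(p)=\ep^{-2}D(P_0+\ep\xi,t)$ has a bounded gradient and a Hessian of size $O(\ep)$. Also $[\xi,f]=O(\ep)$. Equation~(\ref{comm}) therefore gives
\begin{equation}
\dot F+i[\cH_e,F]=Z\,\nabla F\cdot(\nabla_p\Theta-\dot X_t)+O(\ep).
\end{equation}
This operator is bounded, and it is $O(\ep)$ on the range of $E_{K_*}$. By Eqs.~(\ref{loc1}), (\ref{outer}) and (\ref{compare}), $W(t,T)E_K$ maps into that range up to $O(\ep^{1/4})$.

We integrate the derivative of $W(T,t)F(t)W(t,T)E_K$ from $t_+$ to $T$, and use $F(t_+)=f+O(\ep L)$. The factor $G(T)$ commutes with $F$ and obeys Eq.~(\ref{loc1}), so it can be included. Writing $G(T)W(T,t_+)=\mathrm{diag}(W_1,W_2)$ and $X_0=X(P_0)$, we obtain
\begin{equation}\label{transport}
\begin{split}
W_1fW_1^\dagger E_K&\approx f(x-X_0)E_K,\\
W_2fW_2^\dagger E_K&\approx f(x+X_0)E_K .
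\end{split}
\end{equation}

\section{Derivation of the correlation functions}\label{AppProof}

\subsection{Proof of the theorem}

In the vacuum, the covariance matrix of $(\hat\delta_c,\hat\delta_c^\dagger)^{\sf T}$ is $\Pi$, and $G(0)=1$. At time $T$ it is
\begin{equation}
\cC=GU\Pi U^\dagger G^\dagger,\qquad\cC_{11}=1+\cN,\quad\cC_{12}=M .
\end{equation}
By the Lemma, $\cC E_K$ maps into a ball of radius $O(\ep)$, up to an exponentially small error. Here $N$ is chosen large enough to absorb $\|U\|\leq e^{C/\ep}$. We can thus insert projectors between the factors of $\cC$ and apply Eq.~(\ref{compare}).

Next we apply Eq.~(\ref{outer}) on both sides of the resonance. The factor $W(t_-,0)$ commutes with $\Pi$ and drops out, which leaves
\begin{equation}\label{CE}
\cC E_K\approx\begin{pmatrix}W_1&0\\0&W_2\end{pmatrix}\cC^*\begin{pmatrix}W_1^\dagger&0\\0&W_2^\dagger\end{pmatrix}E_K .
\end{equation}
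Here $\cC^*$ denotes the operator $\tilde U(t_+,t_-)\Pi\tilde U(t_+,t_-)^\dagger$. Equation~(\ref{inner}) gives $\cT\cC^*\approx S\Pi S^\dagger\cT$. Since $\cT$ is an isometry that intertwines $f(x)$ with $f(y)$ up to $O(\sqrt\ep)$, Eq.~(\ref{SPS}) implies
\begin{equation}\label{Cstar}
\cC^*_{11}\approx1+\nu,\qquad\cC^*_{12}\,f\,\cC^*_{21}\approx\nu(1+\nu)f ,
\end{equation}
where $\nu$ and $f$ act by multiplication.

To combine different $P_0$, we partition $\mathcal K$ into $O(\ep^{-3})$ cells of diameter at most $\ep$, with projectors $e_i$. Suppose that an operator $\mathcal E$ satisfies $\|\mathcal Ee_i\|\leq\delta_0$ for all $i$. Suppose also that, up to $O(\ep^4)$, $\mathcal Ee_i$ maps into a ball of radius $O(\ep)$ around the cell. These balls have bounded overlap, so
\begin{equation}\label{patch}
\|\mathcal E\,1_{\mathcal K}(P)\|\leq C(\delta_0+\ep).
\end{equation}
We take for $\mathcal K$ a compact neighborhood of the support of $\chi$. Equations~(\ref{CE}) and (\ref{patch}) first show that $\cC\chi(P)$ is bounded. Small errors multiplied by $\cN_\chi$ or $M_\chi$ therefore remain small.

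We use the following standard facts about Weyl quantization with the small parameter $\ep^2$ \cite{zworski}. A smooth symbol with bounded derivatives defines a bounded operator. A product of such operators has the product symbol, up to $O(\ep^2)$. Transposition replaces $P$ by $-P$ in the symbol. Repeated commutators with $p$ are bounded, so such an operator changes $P$ by more than $\ep$ only with amplitude $O(\ep^\infty)$.

On a ball of radius $O(\ep)$ around $P_0$, we may consequently make the replacements
\begin{align*}
\chi(P)&\to\chi(P_0),\\
\Op(f)&\to f(x-X_0,P_0),\\
\Op(f)^{\sf T}&\to f^-(x+X_0,P_0),
\end{align*}
with errors $O(\ep)$. The last one uses $X(-P)=-X(P)$. Equations~(\ref{transport}), (\ref{CE}) and (\ref{Cstar}) then give
\begin{align*}
\cN_\chi E_K&\approx\chi(P_0)^2\,W_1\nu W_1^\dagger E_K\approx\Op(\chi^2\nu)E_K,\\
M_\chi\Op(f)^{\sf T}M_\chi^\dagger E_K&\approx\chi(P_0)^4\,W_1\cC^*_{12}f^-\cC^*_{21}W_1^\dagger E_K\\
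&\approx\Op\big(\chi^4\nu(1+\nu)f^-\big)E_K .
\end{align*}
In the second relation, Eq.~(\ref{transport}) for $W_2$ is applied on the ball that contains the range of $M_\chi^\dagger E_K$. All these operators are $O(\ep^\infty)$ on momenta outside $\mathcal K$. Applying Eq.~(\ref{patch}) to the two differences proves Eqs.~(\ref{T1}) and (\ref{T2}). \hfill$\square$

\subsection{Derivation of Eqs.~(\ref{bb}) and (\ref{G1})}

The map $(x,P)\mapsto(y,P)$ preserves volume. For compactly supported symbols we therefore have \cite{zworski}
\begin{equation}\label{trace}
\mathrm{Tr}\,\Op(f)=\int\!\frac{\dd y\,\dd P}{(2\pi\ep^2)^3}f,\quad
\|\Op(w)\|_{HS}^2=\int\!\frac{\dd y\,\dd P}{(2\pi\ep^2)^3}w^2 .
\end{equation}
The one-body density matrix of the field in the window is $\Op(w)\cN_\chi\Op(w)$. By Eq.~(\ref{T1}) and the product rule, it differs from $\Op(w^2\nu)$ by $O(\ep^{1/4}\ep^{-6})$ in trace norm and by $O(\ep^{1/4}\ep^{-3})$ in Hilbert-Schmidt norm. The leading term has size $\ep^{-6}$ and $\ep^{-3}$ in these norms. The trace norm bounds the $L^1$ norm of $\rho$, and the Hilbert-Schmidt norm equals the $L^2$ norm of $G^{(1)}$.

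The substitution (\ref{subst}) and free flight are linear canonical maps, under which Weyl symbols transform exactly. The laboratory wavevector is $k_j/k_e=P_j/\lambda_j+\dot\lambda_jx_j$. It is conserved in free flight and equals $\K_f+q\e$ at emission. Traced back to $t=0$, the position is $\x-\hbar\K t/m$. The Fourier transform of the symbol in this position, with the measure (\ref{modes}), is Eq.~(\ref{G1}).

Finally, let $F_1$ and $F_2$ be real smooth functions of $\K/k_e$ with bounded derivatives. For the field in the window,
\begin{multline}
\int\!\dd\K_1\dd\K_2\,F_1(\K_1)F_2(\K_2)\,|M(\K_1,\K_2)|^2\\
=\mathrm{Tr}\big[\mathsf F_1M_\chi\mathsf F_2^{\sf T}M_\chi^\dagger\big],
\end{multline}
where $\mathsf F_i=\Op(w)F_i\Op(w)=\Op(w^2F_i)+O(\ep^2)$. The trace norm of $\mathsf F_1$ is $O(\ep^{-6})$. By Eqs.~(\ref{T2}) and (\ref{trace}), the trace equals
\begin{equation}
\int\!\frac{\dd y\,\dd P}{(2\pi\ep^2)^3}\,w^4\,\nu(1+\nu)\,F_1F_2^-+O(\ep^{1/4}\ep^{-6}).
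\end{equation}
Here $F_1$ is evaluated at $\K_f+q\e$ and $F_2^-$ at $\K_f-q\e$. This is Eq.~(\ref{bb}).

\begin{thebibliography}{99}
\bibitem{vogels} J. M. Vogels, K. Xu, and W. Ketterle, Phys. Rev. Lett. \textbf{89}, 020401 (2002).
\bibitem{perrin} A. Perrin \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 150405 (2007).
\bibitem{athreya} Y. S. Athreya, S. Kannan, X. T. Yan, K. V. Kheruntsyan, A. G. Truscott, and S. S. Hodgman, arXiv:2609.02009.
\bibitem{ZW} P. Zi\'n and T. Wasak, \emph{Properties of atomic pairs produced in the collision of Bose-Einstein condensates}, arXiv:1703.05516.
\bibitem{chwedenczuk} J. Chwede\'nczuk \emph{et al.}, arXiv:0807.3435.
\bibitem{ogren} M. \"Ogren and K. V. Kheruntsyan, arXiv:0807.5062.
\bibitem{ZWBW} P. Zi\'n, T. Wasak, D. Boiron, and C. I. Westbrook, \emph{Pair correlation of atoms scattered from colliding Bose-Einstein quasicondensates}, arXiv:1908.00264.
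\bibitem{bach} R. Bach, M. Trippenbach, and K. Rz\c a\.zewski, arXiv:cond-mat/0107117.
\bibitem{yurovsky} V. A. Yurovsky, arXiv:cond-mat/0109463.
\bibitem{vardi} A. Vardi and M. G. Moore, Phys. Rev. Lett. \textbf{89}, 090403 (2002).
\bibitem{zin05} P. Zi\'n \emph{et al.}, arXiv:cond-mat/0412622.
\bibitem{deuar07} P. Deuar and P. D. Drummond, Phys. Rev. Lett. \textbf{98}, 120402 (2007).
\bibitem{deuar14} P. Deuar \emph{et al.}, Phys. Rev. A \textbf{90}, 033613 (2014).
\bibitem{rosenbluth} M. N. Rosenbluth, Phys. Rev. Lett. \textbf{29}, 565 (1972).
\bibitem{YBJ} V. A. Yurovsky, A. Ben-Reuven, and P. S. Julienne, arXiv:cond-mat/0108372.
\bibitem{anglin} J. R. Anglin, arXiv:cond-mat/0210504.
\bibitem{moroi} T. Moroi and W. Yin, arXiv:2011.12285.
\bibitem{hagedorn} G. A. Hagedorn, Mem. Amer. Math. Soc. \textbf{111}, No.~536 (1994).
\bibitem{FG} C. Fermanian Kammerer and P. G\'erard, Bull. Soc. Math. France \textbf{130}, 123 (2002).
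\bibitem{fialkovsky} I. Fialkovsky and M. Perel, arXiv:1901.01984.
\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{grenier} E. Grenier, Proc. Amer. Math. Soc. \textbf{126}, 523 (1998).
\bibitem{thomann} L. Thomann, J. Differential Equations \textbf{245}, 249 (2008).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~12.9.
\bibitem{zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\end{thebibliography}

\end{document}
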